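\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[Regularity in nonlocal superconductivity]{A short proof of gradient regularity for a nonlocal superconductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo and Sobral proved that a function which is $s$-harmonic away from its critical points, with $1/2<s<1$, has a H\"older continuous gradient. We give a short, self-contained proof. One maximum principle argument for the fractional heat flow shows that the fractional Laplacian of a solution is locally bounded across the free boundary. This yields the explicit class $C^{1,2s-1}$ and allows right-hand sides that are merely bounded.
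\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a direct proof of interior gradient estimates for a nonlocal equation that is imposed only where the gradient of the solution does not vanish.

Equations of this kind come from the mean-field theory of superconducting vortices \cite{C95}. Their second order theory is due to Caffarelli and Salazar \cite{CS02} and to Caffarelli, Salazar, and Shahgholian \cite{CSS04}. The nonlocal model, studied by Ara\'ujo and Sobral \cite{AS}, asks for a function $u\colon\R^n\to\R$ and an open set $\Omega\subset\R^n$ such that, in the viscosity sense,
\begin{equation}\label{prob}
\left\{
\begin{array}{rcl}
(-\Delta)^s u = f & \text{in} & B_1 \cap \Omega, \\
|Du| = 0 & \text{in} & B_1 \setminus \Omega.
\end{array}
\right.
\end{equation}
Throughout, $s\in(1/2,1)$ and $\Delta^s\coloneqq-(-\Delta)^s$.

\subsection{Earlier approaches in the nonlocal setting}
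For second order operators, the equation can be carried across the critical set. It holds there with a bounded right-hand side \cite{CS02}, and it holds exactly if it is homogeneous \cite[Lemma 6]{IS13}. The second fact is false for the fractional Laplacian \cite{APT,PT}. The first is not evident, because a function that is constant near a point can have a large fractional Laplacian at that point.

The proof in \cite{AS} therefore takes another route. It starts from the Lipschitz estimates of dos Prazeres and Topp \cite{PT}, both for the equation and for its shifted versions. It then differentiates the equation, applies the nonlocal $L^\varepsilon$-estimate of \cite{CS09} to the derivatives, and iterates over scales while controlling the tails. A separate perturbation argument takes over when the solution becomes close to an affine function. More recently, Sobral, Teixeira, and Urbano \cite[Theorem 1.4]{STU} obtained the estimate for $f=0$, with some exponent $\alpha<2s-1$, by compactness and improvement of flatness. They use the same Lipschitz estimates, and they take the differentiability of all solutions as a hypothesis.

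\subsection{Main results and consequences}
We show that, in the interior, the plan of Caffarelli and Salazar can be carried out for \eqref{prob}. The first statement is the main theorem of \cite{AS}, with an explicit exponent in place of an unspecified $\alpha(n,s)$.

\begin{theorem}\label{thm:main}
Let $s\in(1/2,1)$, and let $(u,\Omega)$ solve \eqref{prob} with $f=0$ and $u\in C(B_1)\cap L^\infty(\R^n)$. Then $u\in C^{1,2s-1}_{\mathrm{loc}}(B_1)$, and
$$
\|u\|_{C^{1,2s-1}(B_{1/2})}\le C(n,s)\,\|u\|_{L^\infty(\R^n)}.
$$
\end{theorem}

The proof plays $\Delta^s$ against the ordinary Laplacian. At a critical point we lose the nonlocal equation, but we gain a local inequality: if $\varphi$ touches $u$ from below, then $\Delta^s\varphi$ and $\Delta\varphi$ cannot both be positive at the contact point. Now let $u$ evolve by the fractional heat equation. If it rises too fast, the evolution supplies a test function for which both quantities are large. So the speed of the evolution, which is $\Delta^s u$, is bounded, and what remains is a classical estimate for Riesz potentials. No Lipschitz estimate, Harnack inequality, or iteration is needed.

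The same argument gives the following more general result.

\begin{theorem}\label{thm:general}
Let $s\in(1/2,1)$, and let $(u,\Omega)$ solve \eqref{prob} with $f$ bounded and $u\in C(B_1)\cap L^1_s(\R^n)$. Then $u\in C^{1,2s-1}_{\mathrm{loc}}(B_1)$, and
$$
\|u\|_{C^{1,2s-1}(B_{1/2})}\le C(n,s)\Big(\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_s(\R^n)}+\sup_{B_1}|f|\Big).
$$
\end{theorem}

In \cite[Theorem 1.2]{AS} the function $f$ is Lipschitz, and weakening this assumption is left open. The exponent in the estimate of Theorem \ref{thm:general} cannot be raised: take $\Omega=\R^n$ and $u=r^{2s}\phi(\cdot/r)$ with $0\not\equiv\phi\in C_c^\infty(B_{1/2})$, and let $r\to0$. We do not claim that it is optimal when $f=0$. Our argument uses the symbol of $\Delta^s$, and it does not cover the extension to fully nonlinear operators outlined in \cite[Section 6]{AS}.

Several ingredients have earlier sources. Lemma \ref{lem:contact} is a nonlocal variant of the lemma of Imbert and Silvestre quoted above, and we prove it by a translation device from the theory of level set flows \cite{CGG}. Lemma \ref{lem:power} is an instance of Balakrishnan's formula for fractional powers \cite{B60}. The relation between $\Delta$ and $\Delta^s$ was exploited by Silvestre for the fractional obstacle problem \cite{S07}, in the form $\Delta=(-\Delta)^{1-s}\Delta^s$. The penalization in Proposition \ref{prop:speed} is in the spirit of Ishii and Lions \cite{IL}, with time in place of the second space variable.

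Section \ref{sec:prelim} collects the definitions and two linear facts. Section \ref{sec:contact} treats critical contact points, and Section \ref{sec:speed} contains the maximum principle argument. The theorems are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notion of solution and recall what we need from the linear theory. We write $L^1_s(\R^n)$ for the space with norm
$$
\|u\|_{L^1_s(\R^n)}\coloneqq\int_{\R^n}\frac{|u(y)|}{1+|y|^{n+2s}}\,dy .
$$
For $w\in L^1_s(\R^n)$ of class $C^2$ near $x$,
$$
\Delta^s w(x)=C_{n,s}\,\mathrm{P.V.}\!\int_{\R^n}\frac{w(y)-w(x)}{|x-y|^{n+2s}}\,dy,
$$
where $C_{n,s}>0$ is chosen so that the symbol of $\Delta^s$ is $-|\xi|^{2s}$. Let $C^2_b$ be the space of $C^2$ functions on $\R^n$ that are bounded together with their first and second derivatives. If $\varphi\in C^2_b$, then $\Delta^s\varphi$ is bounded and continuous.

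Viscosity inequalities are understood as in \cite[Definition 2.2]{CS09}. Suppose that a $C^2$ function $\varphi$ touches $u$ at $x\in B_1$ in a small ball $N$ around $x$, and let $w$ equal $\varphi$ in $N$ and $u$ outside $N$. If $(u,\Omega)$ solves \eqref{prob} and $D\varphi(x)\ne0$, then $x\in\Omega$ and the equation applies. Thus
\begin{equation}\label{visc}
D\varphi(x)\neq0\quad\Longrightarrow\quad
\begin{cases}
\Delta^s w(x)\le \sup_{B_1}|f| & \text{if $\varphi$ touches from below},\\
\Delta^s w(x)\ge -\sup_{B_1}|f| & \text{if $\varphi$ touches from above}.
\end{cases}
\end{equation}
This is the only property of solutions that we use. For $f=0$, it is the equation $|Du|\Delta^su=0$ of \cite[Section 2]{AS}.

Let $p_t$ be the fractional heat kernel, defined by $\widehat{p_t}(\xi)=e^{-t|\xi|^{2s}}$. It is a probability density, and $p_t(x)=t^{-n/(2s)}p_1(t^{-1/(2s)}x)$; see \cite{BG}. The \emph{heat extension} of $v\in C_c(\R^n)$ is given by $V(\cdot,0)\coloneqq v$ and
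\begin{equation}\label{heat}
V(x,t)\coloneqq (p_t*v)(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi-t|\xi|^{2s}}\,\widehat v(\xi)\,d\xi,\qquad t>0.
\end{equation}
By the first expression, $V$ is continuous in $\R^n\times[0,\infty)$ and $|V|\le\|v\|_{L^\infty}$. By the second, for $t>0$ the function $V$ is smooth, $V(\cdot,t)\in C_b^2$, and $\partial_tV=\Delta^sV$.

The ordinary Laplacian of $V$ can also be read from the time variable alone.

\begin{lemma}\label{lem:power}
There is $c_s>0$ such that, for all $x\in\R^n$ and $t>0$,
$$
\Delta V(x,t)=c_s\int_0^\infty\frac{V(x,t)+\tau\,\partial_tV(x,t)-V(x,t+\tau)}{\tau^{1+1/s}}\,d\tau .
$$
\end{lemma}

\begin{proof}
Since $1<1/s<2$, the number $c_s^{-1}\coloneqq\int_0^\infty(e^{-\tau}-1+\tau)\,\tau^{-1-1/s}\,d\tau$ is finite and positive. A change of variables gives
$$
-|\xi|^2=c_s\int_0^\infty\frac{1-\tau|\xi|^{2s}-e^{-\tau|\xi|^{2s}}}{\tau^{1+1/s}}\,d\tau .
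$$
Multiply by the integrand in \eqref{heat} and integrate in $\xi$. Fubini's theorem applies because the numerator above has a constant sign and $|\xi|^2e^{-t|\xi|^{2s}}\widehat v$ is integrable.
\end{proof}

The next estimate is classical; see \cite[Theorem 1.1(a)]{RS} for a more general version. We include the usual proof.

\begin{lemma}\label{lem:linear}
Every $w\in C_c^\infty(B_1)$ satisfies
$$
\|w\|_{C^{1,2s-1}(B_{1/2})}\le C(n,s)\big(\|w\|_{L^\infty(B_1)}+\|\Delta^sw\|_{L^\infty(B_{5/8})}\big).
$$
\end{lemma}

\begin{proof}
We have $Dw=G*\Delta^sw$, where $G(x)=c(n,s)\,x|x|^{2s-2-n}$ is the gradient of the fundamental solution. Fix $\chi\in C_c^\infty(B_{5/8})$ with $\chi=1$ in $B_{9/16}$. For $x\in B_{1/2}$, set $H_x(y)\coloneqq(1-\chi(y))G(x-y)$. By the symmetry of $\Delta^s$,
$$
Dw(x)=G*(\chi\Delta^sw)(x)+\int_{B_1}w\,\Delta^sH_x\,dy .
$$
Since $0<2s-1<1$, we have $G\in L^1_{\mathrm{loc}}$ and $G(\cdot+h)-G\in L^1(\R^n)$. By scaling, $\|G(\cdot+h)-G\|_{L^1}=C|h|^{2s-1}$. Hence the $C^{0,2s-1}(B_{1/2})$ norm of the first term is at most $C\|\Delta^sw\|_{L^\infty(B_{5/8})}$. The functions $H_x$ and $D_xH_x$ are bounded in $C^2_b$ uniformly for $x\in B_{1/2}$, so the Lipschitz norm of the second term is at most $C\|w\|_{L^\infty(B_1)}$.
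\end{proof}

\section{Critical contact points}\label{sec:contact}

In this section and the next, $v\in C_c(\R^n)$ satisfies $|v|\le1$ and the following normalized, one-sided form of \eqref{visc}:
\begin{equation}\label{H}
\begin{gathered}
\text{if $\varphi\in C^2_b$ and $v-\varphi$ has a global minimum at $x\in B_{3/4}$,}\\
\text{then}\quad \Delta^s\varphi(x)\le1\quad\text{or}\quad D\varphi(x)=0.
\end{gathered}
\end{equation}
We first trade the condition on the gradient for a condition on the Laplacian.

\begin{lemma}\label{lem:contact}
If $\varphi\in C^2_b$ and $v-\varphi$ has a global minimum at $x_0\in B_{3/4}$, then
$$
\Delta^s\varphi(x_0)\le1\quad\text{or}\quad\Delta\varphi(x_0)\le0 .
$$
\end{lemma}

\begin{proof}
Suppose that $\Delta^s\varphi(x_0)>1$ and $\Delta\varphi(x_0)>0$. Both inequalities persist if we subtract from $\varphi$ a small positive multiple of $|x-x_0|^2/(1+|x-x_0|^2)$. So we may assume that the infimum of $v-\varphi$ outside any neighborhood of $x_0$ is strictly larger than $(v-\varphi)(x_0)$. Define
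$$
m(h)\coloneqq\inf_{x\in\R^n}\big(v(x)-\varphi(x+h)\big).
$$
As $h\to0$, the translates $\varphi(\cdot+h)$ converge uniformly to $\varphi$. Hence, for small $h$, the infimum is attained at a point $x_h$, and $x_h\to x_0$. Choose $\delta>0$ so that $x_h\in B_{3/4}$ and $\Delta^s\varphi(x_h+h)>1$ for all $h\in B_\delta$. Then \eqref{H}, applied to $\varphi(\cdot+h)$, forces $D\varphi(x_h+h)=0$. By Taylor's formula, for all $h,k\in B_\delta$,
$$
m(k)\le v(x_h)-\varphi(x_h+k)\le m(h)+\|D^2\varphi\|_{L^\infty}|k-h|^2 .
$$
Exchanging $h$ and $k$, we see that $m$ is differentiable with $Dm=0$, so it is constant in $B_\delta$. Therefore
$$
v(x_0)-\varphi(x_0+h)\ge m(h)=m(0)=v(x_0)-\varphi(x_0)\qquad\text{for }h\in B_\delta .
$$
Thus $\varphi$ has a local maximum at $x_0$, which contradicts $\Delta\varphi(x_0)>0$.
\end{proof}

\section{Heat flow estimates}\label{sec:speed}

In this section, we bound the speed at which the heat extension $V$ can rise above $v$. This is the main step.

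\begin{proposition}\label{prop:speed}
There is $M=M(n,s)$ such that
$$
V(x,t)-v(x)\le Mt\qquad\text{for all }x\in B_{2/3}\text{ and }t>0 .
$$
\end{proposition}

\begin{proof}
Fix a smooth function $\psi\ge0$ with $\psi=0$ in $B_{2/3}$ and $\psi=2$ outside $B_{3/4}$. It suffices to show that, for $M$ large,
$$
\Phi(x,t)\coloneqq V(x,t)-v(x)-\psi(x)-Mt\le0\qquad\text{in }\R^n\times[0,\infty).
$$
Since $|v|,|V|\le1$, this holds when $t=0$, when $t\ge2/M$, and when $|x|\ge3/4$. If it fails somewhere, then $\Phi$ attains its global maximum at a point $(x_0,t_0)$ with $x_0\in B_{3/4}$ and $t_0>0$.

Maximality in $t$ gives
$$
\Delta^sV(x_0,t_0)=\partial_tV(x_0,t_0)=M.
$$
Together with $|V|\le1$, it also gives
$$
V(x_0,t_0+\tau)-V(x_0,t_0)\le\min\{M\tau,2\}\qquad\text{for all }\tau>0.
$$
Inserting these two facts in Lemma \ref{lem:power}, we find
$$
\Delta V(x_0,t_0)\ge c_s\int_0^\infty\frac{(M\tau-2)_+}{\tau^{1+1/s}}\,d\tau=c_s'\,M^{1/s},
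$$
where $c_s'>0$ depends only on $s$.

Maximality in $x$ says that $v-\varphi$ has a global minimum at $x_0$, where $\varphi\coloneqq V(\cdot,t_0)-\psi\in C^2_b$. However, if $M$ is large depending only on $n$ and $s$, then
$$
\Delta^s\varphi(x_0)\ge M-\|\Delta^s\psi\|_{L^\infty}>1
\quad\text{and}\quad
\Delta\varphi(x_0)\ge c_s'M^{1/s}-\|\Delta\psi\|_{L^\infty}>0 .
$$
This contradicts Lemma \ref{lem:contact}.
\end{proof}

\section{Gradient regularity estimates}\label{sec:proof}

It remains to cut off the solution and to apply Proposition \ref{prop:speed} from both sides.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{7/8}$. There is $C_0=C_0(n,s)$ such that
$$
C_{n,s}\int_{\R^n\setminus B_{7/8}}\frac{|u(y)|}{|x-y|^{n+2s}}\,dy\le C_0\|u\|_{L^1_s(\R^n)}\qquad\text{for }x\in B_{3/4}.
$$
Set
$$
K\coloneqq\|u\|_{L^\infty(B_1)}+C_0\|u\|_{L^1_s(\R^n)}+\sup_{B_1}|f| .
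$$
To prove the estimate we may assume $0<K<\infty$. Then $v\coloneqq\eta u/K$ belongs to $C_c(B_1)$, and $|v|\le1$.

We check that $v$ satisfies \eqref{H}. Let $v-\varphi$ have a global minimum at $x\in B_{3/4}$, with $D\varphi(x)\ne0$. After adding a constant to $\varphi$, the minimum is zero. Then $K\varphi$ touches $u$ from below at $x$ in a small ball $N\subset B_{7/8}$. Let $w$ equal $K\varphi$ in $N$ and $u$ outside $N$. The difference $K\varphi-w$ vanishes in $N$, and elsewhere it is at most $(\eta-1)u\le|u|\mathbf 1_{\R^n\setminus B_{7/8}}$. By \eqref{visc},
$$
K\Delta^s\varphi(x)=\Delta^sw(x)+\Delta^s(K\varphi-w)(x)\le\sup_{B_1}|f|+C_0\|u\|_{L^1_s(\R^n)}\le K,
$$
as required. Since $-u$ also satisfies \eqref{visc}, the function $-v$ satisfies \eqref{H} as well. Proposition \ref{prop:speed} now yields
$$
|p_t*v-v|\le Mt\qquad\text{in }B_{2/3},\text{ for all }t>0 .
$$

Let $v_\varepsilon$ be a standard mollification of $v$. For small $\varepsilon$, we have $v_\varepsilon\in C^\infty_c(B_1)$, $|v_\varepsilon|\le1$, and $|p_t*v_\varepsilon-v_\varepsilon|\le Mt$ in $B_{5/8}$. Divide by $t$ and let $t\to0$. Since $\widehat{v_\varepsilon}$ decays rapidly, \eqref{heat} gives
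$$
|\Delta^sv_\varepsilon|\le M\qquad\text{in }B_{5/8}.
$$
By Lemma \ref{lem:linear}, $\|v_\varepsilon\|_{C^{1,2s-1}(B_{1/2})}\le C(n,s)$, and this bound passes to the uniform limit $v$. Since $u=Kv$ in $B_{1/2}$, the estimate is proved. Applying it to $u(z+r\,\cdot)$ for every ball $B_r(z)\Subset B_1$ shows that $u\in C^{1,2s-1}_{\mathrm{loc}}(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f=0$ in Theorem \ref{thm:general}, and use the inequality $\|u\|_{L^1_s(\R^n)}\le C(n,s)\|u\|_{L^\infty(\R^n)}$.
\end{proof}

\end{document}
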